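# Certainty-equivalent MPC and infinite-horizon optimal control of nonlinear systems: Second-order loss and minimax optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much cost is lost when a nonlinear plant is run with an optimal or model predictive controller designed on an inexact model. For almost every smooth system, and for every system in a class that includes fast-sampled control-affine dynamics, the mean loss is quadratic in the Lipschitz norm of the model error. Discounting adds another quadratic term, and a finite horizon adds an exponentially small one. The results hold on arbitrarily large level sets and under input constraints. They assume neither a convex problem, nor unique optimal controls, nor second-order conditions. We also characterize the loss at each initial state, and show that no robust or adaptive deterministic controller achieves a better order, up to quadratic terms.

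## I. Introduction

Treating a model as exact and optimizing over it, known as certainty equivalence, is the usual way to design optimal and model predictive control (MPC). For the linear quadratic regulator its cost is well understood. Mania, Tu and Recht [1] proved that a model error $\varepsilon$ causes a loss of order $\varepsilon^2$, improving on the first-order guarantee for robust synthesis in [2]. This was extended to linear receding horizon control in [3].

For nonlinear systems, relaxed dynamic programming [4] yields stability and performance guarantees under plant-model mismatch [5], [6]. Moldenhauer, Worthmann, Postoyan, Nešić and Granzotto [6] made these guarantees uniform in the horizon and allowed for discounting. Their loss bound is at best of first order. So are the continuous-time bounds in [7], which assume $C^2$ value functions.

Faster rates are known when regularity of the *solution* is assumed. In [8], [9], the optimal policy must depend smoothly on the model parameters. In [10], [11], curvature, growth or margin conditions are imposed. Such hypotheses are hard to check, and nonlinear problems may well have several optimal controls and a discontinuous optimal policy.

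We prove that the quadratic law of [1] nevertheless extends to nonlinear systems. First, we bound the loss at each state by a modulus $\Psi$ that measures the spread of near-optimal trajectories. The same modulus bounds the loss of every causal deterministic controller from below. Second, we bound $\Psi$ by second differences of the value function, which are quadratically small on average. Examples show that the averaging, the exceptional set of systems and the Lipschitz norm are all needed.

Several ingredients are borrowed. Semiconcavity and the propagation of regularity along optimal trajectories are classical in continuous time [12], [13]. Second-order conditions are known to be generic in nonlinear programming [14], and symmetric differences are used in [15] to bound plug-in regret in static linear optimization. Our notion of "almost every" follows [16], and perturbing a map by polynomials interpolated along an orbit follows [17]. The lower bound adapts the fooling-function argument of [18].

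**Notation.** We write $|\cdot|$ for the Euclidean norm and $a_+:=\max\{a,0\}$. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm of a sequence or an operator norm, and $S$ is the shift, $(Sz)_k=z_{k+1}$. Integrals of losses are upper integrals, so measurability is not needed.

## II. Problem statement

Section II-A describes the systems, Section II-B the controller, and Section II-C the questions we answer.

### A. Plant, surrogate model, and reference system

The plant and its surrogate model are
$$x^+=g(x,u),\qquad x^+=f(x,u),\tag{1}$$
with $x\in\mathbb R^n$ and $u\in\mathbb U\subseteq\mathbb R^m$. Both are close to a smooth *reference system* $f_0$, which may be the plant, the model, or neither.

**Standing Assumption 1 (SA1).** The set $\mathbb U$ is closed and convex, and contains $\{|u|\le 2r\}$ for some $r\in(0,1/2]$.

**Standing Assumption 2 (SA2).** The map $f_0:\mathbb R^{n+m}\to\mathbb R^n$ is $C^2$ and $f_0(0)=0$. There is a matrix $F$ such that $\partial_xf_0(0)+\partial_uf_0(0)F$ has spectral radius less than one.

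Fix an arbitrary cost level $\bar c>0$ and let $\mathcal Z:=\{\zeta\in\mathbb R^n\times\mathbb U:|\zeta|^2\le\bar c+3\}$. We consider $f$ and $g$ in the set
$$\mathcal N_\varepsilon:=\{h\in C(\mathbb R^n\times\mathbb U,\mathbb R^n): h(0)=0,\ h-f_0\text{ is }\varepsilon\text{-Lipschitz on }\mathcal Z\}.\tag{2}$$
The mismatch may be nonparametric and nonsmooth.

### B. Optimal control problem

**Standing Assumption 3 (SA3).** The stage cost is $\ell(x,u)=x^\top Qx+u^\top Ru$ with $Q,R\succ0$.

We choose coordinates in which $Q=I$ and $R=I$. All norms refer to these coordinates. For $\gamma\in(0,1]$ and $N\in\mathbb N\cup\{\infty\}$, let
$$V^f_{\gamma,N}(x):=\inf\Big\{\sum_{k=0}^{N-1}\gamma^k\ell(x_k,u_k): x_0=x,\ x_{k+1}=f(x_k,u_k),\ u_k\in\mathbb U\Big\}.\tag{3}$$
A finite infimum is attained: each $u_k$ is bounded along a minimizing sequence, so a diagonal argument and Fatou's lemma apply. Let $\mathcal U^f_{\gamma,N}(x)$ be the set of first controls of minimizers.

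Write $V:=V^{f_0}_{1,\infty}$ and $\mathcal X:=\{V\le\bar c\}$. The feedback $u=Fx$ gives $V(x)=O(|x|^2)$ near the origin. Hence there is $B\ge1$ with
$$\min\{V(x),\bar c+2\}\le B|x|^2\qquad\text{for all }x\in\mathbb R^n.\tag{4}$$
Set $\rho:=e^{-1/(2B)}$, so that $1-1/B<\rho^2$.

**Remark 1 (Comparison to [6]).** Beyond the assumptions of [6], we require a smooth reference and a convex $\mathbb U$ with the origin in its interior. We do not require global Lipschitz continuity or global cost controllability. If the latter holds, its constant can be used in (4). In [6], mismatch is measured by $\sup|f-g|/(|x|+|u|)$. On $\mathcal Z$, this is equivalent to the Lipschitz norm when $f-g$ ranges over a finite-dimensional space of $C^1$ maps. In general it is too weak for a second-order bound (Section V).

### C. Problem formulation

The certainty-equivalent closed loop is
$$x^+\in g\big(x,\mathcal U^f_{\gamma,N}(x)\big).\tag{5}$$
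Let $\overline J^g(x,\mathcal U^f_{\gamma,N})$ be the supremum of $\sum_{k\ge0}\ell(x_k,u_k)$ over its solutions from $x$. The *loss* is measured against the optimal controller for the plant:
$$\mathcal R_{\gamma,N}(x,\varepsilon):=\sup_{f,g\in\mathcal N_\varepsilon}\big(\overline J^g(x,\mathcal U^f_{\gamma,N})-V^g_{1,\infty}(x)\big).$$
The *minimax loss* is
$$\mathcal R^\star(x,\varepsilon):=\inf_\pi\sup_{g\in\mathcal N_\varepsilon}\big(J^g(x,\pi)-V^g_{1,\infty}(x)\big).$$
Here $\pi$ ranges over all deterministic causal laws $u_k=\pi_k(x_0,\dots,x_k)\in\mathbb U$, and $J^g(x,\pi)$ is the undiscounted cost of $\pi$ on $g$. These laws may depend on $f_0$ and $\varepsilon$, and may learn the plant online.

We collect the three sources of error in
$$\delta:=\varepsilon+(1-\gamma)+e^{-N/(2B)}\tag{6}$$
and ask three questions.

1. *Stability.* Is (5) exponentially stable on all of $\mathcal X$ for small $\delta$?
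2. *Minimax optimality.* Can another controller lose substantially less?
3. *Second-order loss.* When is the loss of order $\delta^2$?

The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the *data*: $n,m,r,\bar c,B,F,Df_0(0)$, and a bound for $D^2f_0$ on $\mathcal Z$.

## III. Geometry of near-optimal trajectories

For a sequence $z=(z_k)_{k\ge0}$ with $z_k=(x_k,u_k)\in\mathbb R^n\times\mathbb U$, let $J(z):=\|z\|^2$. We call $z$ a *path* if $J(z)\le\bar c+2$, and an *$h$-trajectory* if $x_{k+1}=h(z_k)$ for all $k$.

Let $\mathcal T(x)$ be the set of $f_0$-trajectories from $x$ with finite cost. For $z\in\mathcal T(x)$, let $\sigma(z):=J(z)-V(x)$, and call $z$ *optimal* if $\sigma(z)=0$. Our central quantity is
$$\Psi(x,t):=\sup\{t\|z-z^*\|-\sigma(z): z,z^*\in\mathcal T(x),\ z^*\text{ optimal}\}.\tag{7}$$
For $x\in\mathcal X$ we have $\|z-z^*\|\le2\sqrt{\bar c}+\sqrt{\sigma(z)}$, so $0\le\Psi(x,t)\le2\sqrt{\bar c}\,t+t^2/4$. Also, $2\Psi(x,t)\le\Psi(x,2t)$.

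We attach a costate to every path, whether or not it obeys any dynamics. With $F(u):=(1-|u|/r)_+F$, consider
$$q_k=2x_k+\partial_xf_0(z_k)^\top q_{k+1}+F(u_k)^\top\nu_k,\qquad \nu_k:=2u_k+\partial_uf_0(z_k)^\top q_{k+1}.\tag{8}$$

**Proposition 1 (Costates and shadowing).** For every path $z$, equation (8) has a unique square-summable solution $q(z)$. For all paths $z,z'$,
$$q(Sz)=Sq(z),\qquad\|q(z)\|\le C\|z\|,\qquad\|q(z)-q(z')\|\le C\|z-z'\|.\tag{9}$$
Moreover, let $h\in\mathcal N_\varepsilon$, $\xi\in\mathbb R^n$, $d_k:=h(z_k)-x_{k+1}$ and $e:=|\xi|+\|d\|$. If $e+\varepsilon\le c$, there is an $h$-trajectory $\hat z$ from $x_0+\xi$ with $\|\hat z-z\|\le Ce$ and
$$J(\hat z)\le J(z)+q_0(z)\cdot\xi+\sum_{k\ge0}q_{k+1}(z)\cdot d_k+Ce(e+\varepsilon).\tag{10}$$

We call $\hat z$ the *$h$-shadow* of $z$ from $x_0+\xi$. For every path $z\in\mathcal T(x)$, every $|\xi|\le c$, and every $h\in\mathcal N_\varepsilon$ with $\varepsilon\le c$, we obtain
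$$V(x+\xi)\le J(z)+q_0(z)\cdot\xi+C|\xi|^2,\tag{11}$$
$$V^h_{1,\infty}(x)\le(1+C\varepsilon)V(x).\tag{12}$$
By (11), $V$ is Lipschitz on $\{V\le\bar c+2\}$, and $\Omega:=\{V<\bar c+1\}$ is an open neighborhood of the compact set $\mathcal X$. Furthermore, $V$ is *semiconcave* on $\Omega$, meaning that $V-C|\cdot|^2$ is locally concave.

The next result shows that a local change of the dynamics can distinguish two near-optimal trajectories.

**Proposition 2 (Separation).** There are constants $C_*,c_*,K$ with the following property. Let $x\in\mathcal X$ and $z,z'\in\mathcal T(x)$ satisfy $\|z-z'\|^2>C_*(\sigma(z)+\sigma(z'))$. Then $\sigma(z)+\sigma(z')\le1$, and there is $j\le K$ such that
$$|q_{j+1}(z')|\ge c_*,\qquad|z'_j-z_j|\ge c_*\|z-z'\|,$$
$$|z'_j-z_i|\ge c_*\quad\text{and}\quad|z'_j-z'_i|\ge c_*\qquad\text{for all }i\ne j.$$

For a function $W$ on $\mathbb R^p$, with standard basis $e_1,\dots,e_p$, define
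$$\Gamma_sW(y):=\sum_{i=1}^p\big(2W(y)-W(y+se_i)-W(y-se_i)\big).$$

**Proposition 3 (Second differences control $\Psi$).** Let $x\in\mathcal X$, and let $W$ be a real function on $\{\xi\in\mathbb R^p:|\xi|\le c_0\}$ with $W(0)=V(x)$. Suppose that to each $z\in\mathcal T(x)$ with $\sigma(z)\le1$ there corresponds $\eta(z)\in\mathbb R^p$ such that, for all $|\xi|\le c_0$ and all optimal $z^*$,
$$W(\xi)\le J(z)+\eta(z)\cdot\xi+C_0|\xi|^2,\tag{13}$$
$$\|z-z^*\|\le C_0\big(|\eta(z)-\eta(z^*)|+\sqrt{\sigma(z)}\big).\tag{14}$$
Then $\Psi(x,t)\le\Gamma_sW(0)+Ct^2$ for $0\le t\le c$, where $s:=2C_0\sqrt p\,t$. Here $c$ and $C$ depend only on $c_0,C_0,p,\bar c$.

## IV. Stability, minimax optimality and second-order loss

The first theorem answers questions 1 and 2 under SA1–SA3 alone.

**Theorem 1.** There are $c,C>0$ such that the following hold for all $x\in\mathcal X$ and all $\varepsilon,\gamma,N$ with $\delta\le c$.

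1. **Exponential stability.** For all $f,g\in\mathcal N_\varepsilon$, every solution of (5) from $x$ stays in $\mathcal X$ and satisfies $|x_k|\le\sqrt B\rho^k|x|$.

2. **Minimax optimality.** We have
$$\Psi(x,c\varepsilon)-C\varepsilon^2\le\mathcal R^\star(x,\varepsilon)\le\mathcal R_{\gamma,N}(x,\varepsilon)\le\Psi(x,C\delta)+C\delta^2.\tag{15}$$
In particular, $\mathcal R_{\gamma,N}(x,\varepsilon)\le C\delta$ and
$$\mathcal R_{\gamma,N}(x,\varepsilon)\le\mathcal R^\star(x,C\delta)+C\delta^2.\tag{16}$$

3. **Unavoidable loss.** If some optimal trajectory from $x$ has $x_k\neq0$ for all $k$, then $\liminf_{\varepsilon\to0}\mathcal R^\star(x,\varepsilon)/\varepsilon^2>0$. If there are two distinct optimal trajectories from $x$, then $\liminf_{\varepsilon\to0}\mathcal R^\star(x,\varepsilon)/\varepsilon>0$.

If $1-\gamma\le\varepsilon$ and $N\ge2B\log(1/\varepsilon)$, then $\delta\le3\varepsilon$. Inequality (16) then says that robust or adaptive design gains at most a constant factor in model accuracy, up to a quadratic term.

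If $f_0$ is linear, then $\mathcal T(x)$ is convex, so $\sigma(z)\ge\|z-z^*\|^2$ and $\Psi(x,t)\le t^2/4$. This gives the rate of [1] at every state, now with input constraints and nonlinear mismatch.

For nonlinear systems, the following condition ensures that the state and costate determine the control. It is named after its analogue in the theory of twist maps.

**Definition 1.** The reference satisfies the *twist condition* if $\partial_xf_0$ is invertible on $\mathcal Z$ and $H:=(\partial_xf_0)^{-1}\partial_uf_0$ satisfies
$$\Lambda\sup_{\mathcal Z}\|\partial_uH\|\le1,\qquad\text{where }\Lambda:=\operatorname*{ess\,sup}_{x\in\Omega}|\nabla V(x)-2x|<\infty.$$

Let $\mathcal P_d$ be the space of polynomial maps $\mathbb R^{n+m}\to\mathbb R^n$ of degree at most $d$ without constant or linear terms, identified with their coefficient vectors. Write $\mathcal R^P_{\gamma,N}$ for the loss when the reference is $f_0+P$. Our main result answers question 3.

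**Theorem 2.**

1. **Systems with twist.** Under the twist condition, there is $C$, depending also on $f_0$, such that for all $\delta\le c$,
$$\int_{\mathcal X}\mathcal R_{\gamma,N}(x,\varepsilon)\,dx\le C\big(\varepsilon^2+(1-\gamma)^2+e^{-N/B}\big).$$
Moreover, for almost every $x\in\mathcal X$ there is $C_x$ such that $\mathcal R_{\gamma,N}(x,\varepsilon)\le C_x\delta^2$ for all $\delta\le c$.

2. **Almost every system.** Let $f_0$ be any reference satisfying SA2. After enlarging $B$ if necessary, there is $d_0$ such that each $d\ge d_0$ admits a ball $\Theta\subset\mathcal P_d$ around $0$ with the following property. For every probability measure $\mu$ on $\{V\le\bar c/2\}$ and Lebesgue-almost every $P\in\Theta$, there is $C_{P,\mu}$ such that for all $\delta\le c$,
$$\int\mathcal R^P_{\gamma,N}(x,\varepsilon)\,d\mu(x)\le C_{P,\mu}\big(\varepsilon^2+(1-\gamma)^2+e^{-N/B}\big).$$
The average of the left-hand side over $P\in\Theta$ is also $O(\delta^2)$.

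Item 2 has no structural hypothesis, and $\mu$ may be a single point mass. In both items the supremum over plants and models lies inside the integral. The exponent of $\varepsilon$ is optimal by item 3 of Theorem 1.

For comparison, the bound of [6, Corollary 2] is at best of order $\varepsilon+(1-\gamma)+e^{-N/B}$. Theorem 2 squares the first two terms. Taking $f_0=g$, a model with error $O(M^{-1/2})$ learned from $M$ samples gives mean loss $O(1/M)$, for suitable $\gamma$ and $N$.

**Corollary 1 (Additive inputs and sampled-data systems).** The conclusions of item 1 of Theorem 2 hold in each of the following cases.

(a) $f_0(x,u)=a(x)+Gu$, with $G$ constant and $Da$ invertible everywhere.

(b) $f_0$ is the exact zero-order-hold discretization of $\dot x=a(x)+G(x)u$ with sufficiently small period $T$, and $\bar c=\hat c/T$ for any fixed $\hat c>0$. Here $\mathbb U$ is compact, $a$ and $G$ are $C^2$ with bounded first and second derivatives, $G$ is bounded, $a(0)=0$, and $(Da(0),G(0))$ is stabilizable.

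## V. Illustrative examples

*Inverted pendulum.* The system $\dot x_1=x_2$, $\dot x_2=1.25\sin x_1-x_2+u$ with $\mathbb U=[-20,20]$, considered in [6], falls under Corollary 1(b). Fix a sufficiently small $T$. Let $g=f_0$ be the exact discretization, and let $f$ use $M$ fourth-order Runge–Kutta substeps. The Jacobian of $f$ is the same scheme applied to the variational equation, so $\varepsilon=O(M^{-4})$. For $\gamma=1$ and $N\ge8B\log M$, the mean loss is $O(M^{-8})$, whereas a first-order bound gives $O(M^{-4})$.

*Exceptional states exist.* The system $x_1^+=x_1/(2+2x_2^2)$, $x_2^+=x_2/2+u$ satisfies Corollary 1(a). From $(y,0)$, zero control costs $\frac43y^2$, while the control $(1,0,0,\dots)$ costs at most $\frac73+\frac{61}{48}y^2$. For $|y|\ge7$, an optimal control is therefore nonzero, and its negative is optimal too. By Theorem 1, the minimax loss at these states has order $\varepsilon$.

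*Exceptional systems exist.* For $f_0(x,u)=x/(2+2u^2)$, the same two controls cost $\frac43x^2$ and $1+\frac{13}{12}x^2$. By symmetry, the minimax loss has order $\varepsilon$ at every $|x|>2$. Thus "almost every" cannot be replaced by "every" in item 2 of Theorem 2.

*Proportional mismatch is insufficient.* Let $f(x,u)=x/2$ and $g(x,u)=x/2-\varepsilon x\min\{1,|u|/\varepsilon\}$, so that $|f-g|\le\varepsilon|x|$. Certainty equivalence applies $u=0$. The control $(\varepsilon,0,0,\dots)$ is cheaper by $\frac43\varepsilon(1-\varepsilon)x^2-\varepsilon^2$, which is of first order at every $x\ne0$.

The last three examples use $\mathbb U=\mathbb R$.

## VI. Conclusion

Certainty-equivalent control of smooth nonlinear systems is minimax optimal at every state, in the sense of (16). Its mean loss is quadratic for almost every system and for all systems with twist. The results identify orders, and the constants obtained from the proofs can be very large. Useful numerical constants, state constraints and lower bounds for randomized controllers remain open.

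## References

[1] H. Mania, S. Tu, B. Recht, "Certainty equivalence is efficient for linear quadratic control," *NeurIPS*, 2019.

[2] S. Dean, H. Mania, N. Matni, B. Recht, S. Tu, "On the sample complexity of the linear quadratic regulator," *Found. Comput. Math.*, vol. 20, 2020.

[3] S. Shi, A. Tsiamis, B. De Schutter, "Suboptimality analysis of receding horizon quadratic control with unknown linear systems and its applications in learning-based control," arXiv:2301.07876.

[4] L. Grüne, A. Rantzer, "On the infinite horizon performance of receding horizon controllers," *IEEE Trans. Autom. Control*, vol. 53, 2008.

[5] C. Liu, S. Shi, B. De Schutter, "Certainty-equivalence model predictive control: Stability, performance, and beyond," arXiv:2412.10625.

[6] R. H. Moldenhauer, K. Worthmann, R. Postoyan, D. Nešić, M. Granzotto, "Discounted MPC and infinite-horizon optimal control under plant-model mismatch: Stability and suboptimality," arXiv:2604.08521.

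[7] Y. Lin, Z. Duan, T. Li, N. Bai, Z. Sun, "Characterizing robustness in nonlinear optimal control: From stability to optimality," arXiv:2607.07570.

[8] A. Wagenmaker, G. Shi, K. Jamieson, "Optimal exploration for model-based RL in nonlinear systems," arXiv:2306.09210.

[9] B. D. Lee, I. Ziemann, G. J. Pappas, N. Matni, "Active learning for control-oriented identification of nonlinear systems," arXiv:2404.09030.

[10] Y. Duan, M. J. Wainwright, "Taming 'data-hungry' reinforcement learning? Stability in continuous state-action spaces," arXiv:2401.05233.

[11] S. Wang, J. Blanchet, P. Glynn, "Fast convergence of policy regret in learning stochastic optimal control," arXiv:2605.26361.

[12] P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*. Birkhäuser, 2004.

[13] P. Cannarsa, H. Frankowska, T. Scarinci, "Second-order sensitivity relations and regularity of the value function for Mayer's problem in optimal control," *SIAM J. Control Optim.*, vol. 53, 2015.

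[14] J. E. Spingarn, R. T. Rockafellar, "The generic nature of optimality conditions in nonlinear programming," *Math. Oper. Res.*, vol. 4, 1979.

[15] H. Yang, M. Yuan, "Geometry, local minimax risk, and the limits of sample average approximation in linear stochastic optimization," arXiv:2611.25007.

[16] B. R. Hunt, T. Sauer, J. A. Yorke, "Prevalence: A translation-invariant 'almost every' on infinite-dimensional spaces," *Bull. Amer. Math. Soc.*, vol. 27, 1992.

[17] V. Kaloshin, B. R. Hunt, "Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I," *Ann. of Math.*, vol. 165, 2007.

[18] J. F. Traub, G. W. Wasilkowski, H. Woźniakowski, *Information-Based Complexity*. Academic Press, 1988.

[19] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*. CRC Press, 1992.

## Appendix

### Proof of Proposition 1

For $\zeta=(x,u)\in\mathcal Z$, let
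$$M(\zeta):=\partial_xf_0(\zeta)+\partial_uf_0(\zeta)F(u),\qquad\psi(\zeta):=2x+2F(u)^\top u.$$
Both maps are Lipschitz, and (8) reads $q_k=\psi(z_k)+M(z_k)^\top q_{k+1}$.

By SA2, there are an induced matrix norm and constants $0<\kappa_0<\kappa<1$ with
$$\|M(\zeta)\|_*\le\kappa_0+C|\zeta|\le\kappa\exp(C|\zeta|^2).$$
Since $\sum_k|z_k|^2\le\bar c+2$, every path satisfies $\|M(z_{l-1})\cdots M(z_k)\|\le C\kappa^{l-k}$. Young's convolution inequality now gives two facts.

- Solutions of $y_{k+1}=M(z_k)y_k+b_k$ satisfy $\|y\|\le C_1(|y_0|+\|b\|)$, with $C_1\ge1$.
- For $b\in\ell^2$, the equation $y_k=M(z_k)^\top y_{k+1}+b_k$ has a unique solution in $\ell^2$, and $\|y\|\le C\|b\|$.

The second fact yields $q(z)$ and the first two claims in (9). The difference $q(z)-q(z')$ solves the backward equation with
$$b_k=\psi(z_k)-\psi(z'_k)+(M(z_k)-M(z'_k))^\top q_{k+1}(z'),$$
which gives the third.

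Define $\hat x_0=x_0+\xi$, $y_k=\hat x_k-x_k$, $\hat u_k=u_k+F(u_k)y_k$ and $\hat x_{k+1}=h(\hat z_k)$. The correction to $u_k$ vanishes unless $|u_k|<r$. Hence, as long as $|y_k|\le c$, we have $\hat u_k\in\mathbb U$, $\hat z_k\in\mathcal Z$ and
$$y_{k+1}=M(z_k)y_k+d_k+\varrho_k,\qquad|\varrho_k|\le C(\varepsilon+|y_k|)|y_k|.$$
The partial norms $s_k:=(\sum_{i\le k}|y_i|^2)^{1/2}$ therefore satisfy $s_{k+1}\le C_1(e+C(\varepsilon+s_k)s_k)$. For small $e+\varepsilon$, induction gives $s_k\le2C_1e$ for all $k$. Thus $\|\hat z-z\|\le Ce$ and $\|\varrho\|\le Ce(e+\varepsilon)$.

Finally, $J(\hat z)-J(z)=\sum_k\psi(z_k)\cdot y_k+\|\hat z-z\|^2$, and
$$\psi(z_k)\cdot y_k=q_k\cdot y_k-q_{k+1}\cdot y_{k+1}+q_{k+1}\cdot(d_k+\varrho_k).$$
Summing over $k$ proves (10). ∎

### Proof of Proposition 2

We first collect properties of a single near-optimal trajectory.

**Lemma 1.** Let $x\in\mathcal X$ and $z\in\mathcal T(x)$ with $\sigma:=\sigma(z)\le1$. Put $J_k:=J(S^kz)$. Then, for all $k$:

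(a) $V(x_k)\le J_k\le V(x_k)+\sigma$ and $J_k\le\sigma+\rho^{2k}\bar c$.

(b) $|x_i-x_k|\ge c|x_k|^2-C\sigma$ for all $i\ne k$.

(c) $\nu_k\cdot(u_k-v)\le\frac14|u_k-v|^2+C\sigma$ for all $v\in\mathbb U$ with $|v|^2\le\bar c+1$.

(d) $|u_k|\le C(|q_{k+1}|+\sqrt\sigma)$. If $|u_k|<r$, then $|\nu_k|\le C\sqrt\sigma$.

(e) $|q_k-2x_k-\partial_xf_0(z_k)^\top q_{k+1}|\le C\sqrt\sigma$.

*Proof.* The first part of (a) follows from $V(x)\le\sum_{i<k}|z_i|^2+V(x_k)$. By (4), $|x_k|^2\ge(J_k-\sigma)/B$. Hence $J_{k+1}-\sigma\le(1-1/B)(J_k-\sigma)$, which gives the second part.

For $i>k$ we have $J_k-J_i\ge|x_k|^2$. For $i<k$ we have $J_i-J_k\ge|z_{k-1}|^2\ge c|x_k|^2$. So $|V(x_i)-V(x_k)|\ge c|x_k|^2-\sigma$, and (b) follows because $V$ is Lipschitz.

For (c), let $u^s:=u_k+s(v-u_k)\in\mathbb U$ with $s>0$ small. Applying (11) to $S^{k+1}z$ gives
$$J_k-\sigma\le V(x_k)\le\ell(x_k,u^s)+V(f_0(x_k,u^s))\le J_k+s\nu_k\cdot(v-u_k)+Cs^2|v-u_k|^2.$$
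Fix $s$ with $Cs\le1/4$ and divide by $s$.

The first part of (d) is (c) with $v=0$. For the second part, take $v=u_k-s\nu_k$, where the constant $s\in(0,1]$ is small enough that $s|\nu_k|\le r$. Item (e) follows from (8) and (d). ∎

Now let $z,z'$ be as in Proposition 2. Write $\Delta:=\|z-z'\|$, $\Delta_k:=|z_k-z'_k|$, $\bar\sigma:=\sigma(z)+\sigma(z')$ and $q':=q(z')$. We have $C_*\bar\sigma<\Delta^2\le4\bar c+2\bar\sigma$. The constant $C_*$ is chosen last, so we may assume that $\bar\sigma$ is small compared with every other constant below. In particular, $\bar\sigma\le1$ and $\Delta\le C$.

*Step 1: the trajectories differ where the costate is large.* Consider the path $\bar z:=(1-s)z'+sz$. Its cost is at most $V(x)+\bar\sigma-s(1-s)\Delta^2$, and $|f_0(\bar z_k)-\bar x_{k+1}|\le Cs\Delta_k^2$. For small $s$, it has an $f_0$-shadow from $x$, whose cost is at least $V(x)$. By (9) and (10),
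$$s(1-s)\Delta^2\le\bar\sigma+Cs\sum_k|q'_{k+1}|\Delta_k^2+Cs^2\Delta^2.$$
Fixing $s$ small and taking $C_*$ large yields $\Delta^2\le C_2\sum_k|q'_{k+1}|\Delta_k^2$.

Indices with $|q'_{k+1}|<1/(2C_2)$ contribute at most $\Delta^2/2$ to the right-hand side. Every other index satisfies $J(S^kz')\ge c$ by (9), and hence $k\le K_0$ for a constant $K_0$, by Lemma 1(a). So there is $l\le K_0$ with
$$|q'_{l+1}|\ge c,\qquad\Delta_l\ge c\Delta.$$

For $k\le l$, we have $B|x'_k|^2\ge J(S^kz')-\bar\sigma\ge c$. By Lemma 1(b), there is a constant $a>0$ with
$$|x'_k|\ge a,\qquad|x'_k-x'_i|\ge a\qquad(k\le l,\ i\ne k).\tag{17}$$
If $\Delta\le a/2$, then $|z'_l-z_i|\ge a/2$ for $i\neq l$, and $j=l$ has all the required properties.

*Step 2: distant trajectories.* Suppose $\Delta>a/2$. Then $\Delta_l\ge\tau_{K_0}$ for a constant $\tau_{K_0}\in(0,1]$. Define $\tau_{k-1}:=\lambda\tau_k^2$ for $1\le k\le K_0$, with a small constant $\lambda\in(0,1)$.

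Let $k\le l$ be the first index with $\Delta_k\ge\tau_k$. Then
$$|x_k-x'_k|\le C\lambda\tau_k^2,$$
the left-hand side being zero if $k=0$. For small $\lambda$, this gives $|u_k-u'_k|\ge\tau_k/2$ and $|x_k|\ge a/2$. By Lemma 1(b), $|x_k-x_i|\ge c$ for $i\ne k$, with $c$ independent of $\lambda$. Hence $|x'_k-x_i|\ge c/2$ for small $\lambda$.

Together with (17) and $\Delta_k\ge\tau_0$, this shows that $j=k$ meets all the distance requirements. If $|u'_k|\ge\tau_k/8$, Lemma 1(d) gives $|q'_{k+1}|\ge c$, and we are done.

Otherwise $|u_k|\ge3\tau_k/8$, so $|u_k|^2-|u'_k|^2\ge\tau_k^2/8$. Lemma 1(a) and the Lipschitz continuity of $V$ give
$$V(x'_{k+1})-V(x_{k+1})\ge\tau_k^2/8-C\lambda\tau_k^2-\bar\sigma\ge\tau_0^2/16,$$
$$V(x_k)-V(x'_{k+1})\ge a^2-C\lambda-\bar\sigma\ge a^2/2.$$
Also, $V(x_{i'})\le V(x_i)+\bar\sigma$ whenever $i'\ge i$. Thus $|V(x'_{k+1})-V(x_i)|\ge c$, and hence $|x'_{k+1}-x_i|\ge c$, for every $i$.

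Letting $i\to\infty$ gives $|x'_{k+1}|\ge c$. With Lemma 1(b), $j=k+1$ therefore meets the distance requirements too. Finally, Lemma 1(e) gives
$$2|x'_{k+1}|\le|q'_{k+1}|+C|q'_{k+2}|+C\sqrt{\bar\sigma}.$$
So one of $j=k$ and $j=k+1$ also satisfies $|q'_{j+1}|\ge c$. Take $K=K_0+1$. ∎

### Proof of Proposition 3

For small $t$, trajectories with $\sigma(z)>1$ give a negative value in (7). So let $\sigma:=\sigma(z)\le1$. Put
$$D_i:=2W(0)-W(se_i)-W(-se_i)+2C_0s^2.$$
Applying (13) to $z^*$ at $\pm se_i$ shows that $D_i\ge0$. Applying it to $z$ at $\pm se_i$ and to $z^*$ at $\mp se_i$, and adding, gives $s|\eta_i(z)-\eta_i(z^*)|\le\sigma+D_i$. By (14) and the choice of $s$,
$$t\|z-z^*\|\le\tfrac12\Big(\sigma+\sum_iD_i\Big)+C_0t\sqrt\sigma\le\sigma+\sum_iD_i+\tfrac12C_0^2t^2.$$
Subtract $\sigma$ and take the supremum. ∎

### Proof of item 1 of Theorem 1

The following lemma treats discounting and truncation as a single perturbation of the cost.

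**Lemma 2.** Let $\delta\le c$, $f\in\mathcal N_\varepsilon$ and $y\in\mathcal X$. Then $\mathcal U^f_{\gamma,N}(y)\neq\emptyset$. For each $u$ in this set, there is an $f$-trajectory $\tilde z$ with $\tilde z_0=(y,u)$ such that
$$J(\tilde z)\le V(y)+C\delta|y|^2,\tag{18}$$
$$J(\tilde z)\le J(z)+C\delta|y|\,\|\tilde z-z\|\tag{19}$$
for every $f$-trajectory $z$ from $y$ with finite cost.

*Proof.* By (4) and (12), for any horizon $j$, the bound $V^f_{\gamma,j}(x)\le\bar c+2$ implies $V^f_{\gamma,j}(x)\le B'|x|^2$, where $B':=(1+C\varepsilon)B$. Also, $V^f_{\gamma,N}(y)\le(1+C\varepsilon)V(y)\le\bar c+1$, so minimizers exist.

Let $(\tilde z_k)_{k<N}$ be a minimizer starting with $u$, and let $v_k:=V^f_{\gamma,N-k}(\tilde x_k)$. For small $\delta$, induction gives
$$\gamma v_{k+1}=v_k-|\tilde z_k|^2\le(1-1/B')v_k\le\gamma\rho^2v_k.$$
Hence $|\tilde z_k|\le C\rho^k|y|$ for $k<N$. If $N<\infty$, then $|\tilde x_N|\le C\rho^N|y|$ is small. By (4) and (12), we can append an $f$-trajectory of cost at most $C\rho^{2N}|y|^2$.

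Let $\omega_k:=\gamma^k$ for $k<N$ and $\omega_k:=0$ otherwise. Since $1-\gamma^k\le k(1-\gamma)$, the sequence $((1-\omega_k)\tilde z_k)_k$ has norm at most $C\delta|y|$. This gives (18), because $\sum_k\omega_k|\tilde z_k|^2=V^f_{\gamma,N}(y)$. Optimality for the weighted cost and convexity of $|\cdot|^2$ give
$$J(\tilde z)-J(z)\le\sum_k(1-\omega_k)(|\tilde z_k|^2-|z_k|^2)\le2\sum_k(1-\omega_k)\tilde z_k\cdot(\tilde z_k-z_k),$$
which proves (19). ∎

Take the $f_0$-shadow of $S\tilde z$ from $g(y,u)$, for which $e\le C\varepsilon|y|$. Its norm is at most $\|S\tilde z\|+C\varepsilon|y|$. With (18) and (4), for small $\delta$,
$$V(g(y,u))\le V(y)-\ell(y,u)+C\delta|y|^2\le\rho^2V(y).\tag{20}$$
Iterating and using $|y|^2\le V(y)\le B|y|^2$ proves item 1. ∎

### Proof of item 2 of Theorem 1

The middle inequality in (15) holds because a selection of $\mathcal U^{f_0}_{\gamma,N}$ is a causal law. The two consequences follow from (15) after adjusting the constants. It remains to prove the outer inequalities.

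**Upper bound.** Fix $f,g\in\mathcal N_\varepsilon$ and an optimal $z^*\in\mathcal T(x)$, and let $q^*:=q(z^*)$. For a path $z$ from $x$, define
$$w_k(z):=x_{k+1}-f_0(z_k),\qquad E(z):=J(z)-V(x)-\sum_kq^*_{k+1}\cdot w_k(z).$$

*Step 1: $E$ controls the distance to $z^*$.* Suppose $\|w(z)\|\le\varepsilon\|z\|$. By (9) and (10), the $f_0$-shadow $\hat z$ of $z$ from $x$ satisfies $\|\hat z-z\|\le C\varepsilon$ and
$$\sigma(\hat z)\le E(z)+C\varepsilon(\|z-z^*\|+\varepsilon).$$
Inserting $\hat z$ into (7) gives, for every $t\ge0$,
$$(t-C\delta)\|z-z^*\|\le E(z)+\Psi(x,t)+C\delta(t+\delta).\tag{21}$$

*Step 2: replanning keeps $E$ small.* Let $z^{\rm cl}$ be the state-input sequence of a solution of (5) from $x$. Let $\tilde z^k$ be the trajectory of Lemma 2 starting with $z^{\rm cl}_k$. Form the concatenations
$$z^k:=(z^{\rm cl}_0,\dots,z^{\rm cl}_{k-1},\tilde z^k_0,\tilde z^k_1,\dots).$$
By (18) and (20), $J(z^k)\le V(x)+C\delta$ and $\|\tilde z^k\|\le C\rho^k$. Thus the $z^k$ are paths converging to $z^{\rm cl}$ in $\ell^2$. The defect $w_i(z^k)$ equals $(g-f_0)(z^k_i)$ for $i<k$ and $(f-f_0)(z^k_i)$ for $i\ge k$.

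Let $D:=\sup_k\|z^k-z^*\|<\infty$. Using (19) to compare $z^0$ with the $f$-shadow of $z^*$ from $x$, we obtain
$$J(z^0)\le V(x)+\sum_iq^*_{i+1}\cdot(f-f_0)(z^*_i)+C\delta(D+\delta).$$

Next let $\xi_k:=(g-f)(z^{\rm cl}_k)$, so that $|\xi_k|\le C\delta\rho^k$. Use (19) to compare $\tilde z^{k+1}$ with the $f$-shadow of $S\tilde z^k$ from $x^{\rm cl}_{k+1}=\tilde x^k_1+\xi_k$. We have
$$\|\tilde z^{k+1}-S\tilde z^k\|=\|z^{k+1}-z^k\|\le2D,\qquad|q_0(S\tilde z^k)-q^*_{k+1}|\le CD,$$
where the second bound follows from (9) and $S\tilde z^k=S^{k+1}z^k$. Therefore
$$J(z^{k+1})-J(z^k)=J(\tilde z^{k+1})-J(S\tilde z^k)\le q^*_{k+1}\cdot\xi_k+C\delta\rho^k(D+\delta).$$

Sum these inequalities. Replacing $(f-f_0)(z_i^*)$ by $(f-f_0)(z_i^k)$ in the result costs at most $\varepsilon\|q^*\|D$. Hence
$$E(z^k)\le C\delta(D+\delta)\qquad\text{for all }k.\tag{22}$$
In the limit, $z^{\rm cl}$ satisfies the same bound, and $\|z^{\rm cl}-z^*\|\le D$.

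*Step 3: the first-order terms cancel.* Let $z^g$ be any $g$-trajectory from $x$ with $J(z^g)\le J(z^{\rm cl})$. It is a path, and $\|w(z^{\rm cl})-w(z^g)\|\le\varepsilon\|z^{\rm cl}-z^g\|$. By the definition of $E$ and (22),
$$J(z^{\rm cl})-J(z^g)\le C\delta(D+\delta)+C\delta\|z^g-z^*\|-E(z^g).\tag{23}$$
Let $C_3$ dominate the constants in (21)–(23), and take $t=3C_3\delta$. Applying (21) to $z^k$, using (22), and taking the supremum over $k$ gives
$$C_3\delta D\le\Psi(x,t)+C\delta^2.$$
Applying (21) to $z^g$ gives
$$C_3\delta\|z^g-z^*\|-E(z^g)\le\Psi(x,t)+C\delta^2.$$
So the right-hand side of (23) is at most $2\Psi(x,t)+C\delta^2\le\Psi(x,2t)+C\delta^2$. This proves the upper bound.

**Lower bound.** Let $\pi$ be a causal law with worst-case loss $L<\infty$ at $x$. Let $z$ be the trajectory that it generates on $f_0$. Then $\sigma(z)\le L$.

Let $z'\in\mathcal T(x)$ be a path, and let $j$ satisfy $q_{j+1}(z')\ne0$. Suppose that $z'_j$ has distance at least $b>0$ from every $z_i$, and from every $z'_i$ with $i\ne j$. Since $z_i\to0$, also $b\le|z'_j|$. The plant
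$$g(\zeta):=f_0(\zeta)-\varepsilon\,(b-|\zeta-z'_j|)_+\frac{q_{j+1}(z')}{|q_{j+1}(z')|}$$
therefore belongs to $\mathcal N_\varepsilon$. It agrees with $f_0$ at every $z_i$, so $\pi$ generates $z$ on $g$ as well. Bounding $V^g_{1,\infty}(x)$ by the cost of the $g$-shadow of $z'$ gives
$$L\ge\sigma(z)-\sigma(z')+\varepsilon b\big(|q_{j+1}(z')|-C\varepsilon\big).\tag{24}$$

We claim that every $z'\in\mathcal T(x)$ satisfies
$$c\varepsilon\|z-z'\|\le L+\sigma(z')+C\varepsilon^2.\tag{25}$$
If Proposition 2 applies to $z,z'$, this is (24) with $b=c\|z-z'\|$. Otherwise,
$$\varepsilon\|z-z'\|\le\varepsilon\sqrt{C_*(\sigma(z)+\sigma(z'))}\le L+\sigma(z')+C_*\varepsilon^2/4.$$

Add (25) for $z'$ and for an optimal $z^*$, and divide by two. This gives $\frac c2\varepsilon\|z'-z^*\|-\sigma(z')\le L+C\varepsilon^2$. Take the supremum over $z',z^*$ and the infimum over $\pi$. ∎

### Proof of item 3 of Theorem 1

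If $z\ne z^*$ are both optimal, then $\Psi(x,t)\ge t\|z-z^*\|$, and (15) gives the second claim.

For the first claim, let $z^*$ be optimal with $x_k^*\ne0$ for all $k$. By Lemma 1(e), no two consecutive costates vanish. Since $u_k^*\to0$, there is $j$ with $|u_j^*|<r$ and $q^*_{j+1}\ne0$. Lemma 1(b) and (d) give $\inf_{i\ne j}|z_i^*-z_j^*|>0$ and $\nu^*_j=0$.

Let $\pi,z,L$ be as above. We may assume $L\le\varepsilon^2$, and then (25) gives $\|z-z^*\|\le C\varepsilon$. For $0<b\le\varepsilon$, with $\varepsilon$ small, choose $v\in\mathbb U$ with $|v-u_j^*|=b$ and $|v-u_j|\ge b$.

Let $z'$ follow $z^*$ before time $j$, apply $v$ at time $j$, and then follow the $f_0$-shadow of $S^{j+1}z^*$. Then $\|z'-z^*\|\le Cb$. Since $\nu_j^*=0$, (10) gives $\sigma(z')\le Cb^2$. For small $\varepsilon$, the distance hypotheses of (24) hold, so
$$L\ge\tfrac12\varepsilon b|q^*_{j+1}|-Cb^2.$$
Choosing $b=c\varepsilon|q^*_{j+1}|$ gives $L\ge c|q^*_{j+1}|^2\varepsilon^2$. ∎

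### Proof of item 1 of Theorem 2

**Lemma 3.** Let $W$ be semiconcave on an open set $O\subseteq\mathbb R^p$. Then $\Gamma_sW(y)=O(s^2)$ as $s\to0$ for almost every $y\in O$. For every compact $A\subset O$, there is $C_A$ with $\int_A\Gamma_sW\le C_As^2$ for small $s$.

*Proof.* By Alexandrov's theorem [19, Section 6.4], a concave function has a second-order Taylor expansion at almost every point. This gives the first claim. For the second, choose a smooth $\chi\ge1_A$ with compact support in $O$. Semiconcavity gives $\Gamma_sW+Cs^2\ge0$ on this support for small $s$. Hence
$$\int_A\Gamma_sW\le\int\chi\,(\Gamma_sW+Cs^2)=\int W\,\Gamma_s\chi+Cs^2\int\chi\le C_As^2.\qquad∎$$

We apply Proposition 3 with $W(\xi)=V(x+\xi)$ and $\eta(z)=q_0(z)$. Condition (13) is (11).

To verify (14), let $\sigma:=\sigma(z)\le1$, and mark the quantities belonging to $z^*$ by a star. Put
$$a_k:=q_k-2x_k,\qquad\theta_k:=|x_k-x_k^*|+|q_k-q_k^*|+\sqrt\sigma.$$
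By (11), $a_k^*$ is a supergradient of $V-|\cdot|^2$ at $x_k^*\in\Omega$, so $|a_k^*|\le\Lambda$. Lemma 1(e) gives
$$q_{k+1}=\partial_xf_0(z_k)^{-\top}a_k+O(\sqrt\sigma),\qquad\nu_k=2u_k+H(z_k)^\top a_k+O(\sqrt\sigma).\tag{26}$$
The same identities hold without error for $z^*$. With $v:=u_k-u_k^*$, we obtain
$$\nu_k-\nu_k^*=2v+H(z_k)^\top(a_k-a_k^*)+(H(z_k)-H(z_k^*))^\top a_k^*+O(\sqrt\sigma).$$
By the twist condition, the third term has norm at most $|v|+C|x_k-x_k^*|$. Thus
$$(\nu_k-\nu_k^*)\cdot v\ge|v|^2-C\theta_k|v|.$$
On the other hand, adding Lemma 1(c) for $z$ and for $z^*$ gives
$$(\nu_k-\nu_k^*)\cdot v\le\tfrac12|v|^2+C\sigma.$$
Hence $|v|\le C\theta_k$. The dynamics and (26) then give $\theta_{k+1}\le C\theta_k$. Consequently,
$$|z_j-z_j^*|\le C\theta_0=C(|q_0-q_0^*|+\sqrt\sigma)\qquad\text{for all }j\le K.$$

By Proposition 2, either $\|z-z^*\|^2\le C_*\sigma$, or $\|z-z^*\|\le|z_j-z_j^*|/c_*$ for some $j\le K$. In both cases (14) holds.

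Theorem 1 and Proposition 3 now give, for small $\delta$,
$$\mathcal R_{\gamma,N}(x,\varepsilon)\le\Gamma_sV(x)+C\delta^2,$$
where $s$ is a fixed multiple of $\delta$. Lemma 3 proves both claims for small $\delta$. The bound $\mathcal R_{\gamma,N}\le C\delta$ extends them to all $\delta\le c$. ∎

### Proof of item 2 of Theorem 2

Consider all references $f_0+P$, where $P$ is a polynomial without constant or linear terms and $\|D^2P\|\le1$ on $\mathcal Z$. They share a linearization and a bound on second derivatives. They therefore admit a common $B$ in (4), and common constants in Propositions 1 and 2 and Theorem 1. These constants do not depend on the degree of $P$.

Given $d$, use (12) to choose an open ball $\Theta\subset\mathcal P_d$ such that every $P\in2\Theta$ belongs to this class and satisfies $V^{f_0+P}_{1,\infty}\le\bar c$ on $\{V\le\bar c/2\}$.

Fix $P\in2\Theta$ and $x$ with $V(x)\le\bar c/2$. From now on, trajectories and costates refer to $f_0+P$. For $\xi\in\mathcal P_d$, define
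$$W(\xi):=V^{f_0+P+\xi}_{1,\infty}(x),\qquad\eta(z)\cdot\xi:=\sum_kq_{k+1}(z)\cdot\xi(z_k).$$
Proposition 1 gives (13), with constants depending on $d$.

We verify (14). Let $\Delta:=\|z-z^*\|$ and $\sigma:=\sigma(z)\le1$. If $\Delta^2\le C_*\sigma$ or $\sigma\ge c_*^2/8$, then $\Delta\le C\sqrt\sigma$, as required.

Otherwise, take $j$ from Proposition 2 with $z'=z^*$. Letting $i\to\infty$ there shows that $|z_j^*|\ge c_*$. By Lemma 1(a), there is a constant $K_1>K$ such that $|z_i|,|z_i^*|\le c_*/2$ for all $i\ge K_1$. Let $\mathcal A:=\{z_i,z_i^*:i<K_1,\ i\ne j\}$. For an integer $l\ge1$, define
$$\xi(\zeta):=\frac{q^*_{j+1}}{|q^*_{j+1}|}\;\frac{(\zeta-z_j)\cdot(z_j^*-z_j)}{|z_j^*-z_j|}\;\Big(\frac{|\zeta|}{|z_j^*|}\Big)^{2l}\prod_{a\in\mathcal A}\frac{|\zeta-a|^2}{|z_j^*-a|^2}.$$

This polynomial vanishes at $z_j$ and on $\mathcal A$. Hence the indices $i<K_1$ contribute exactly $|q^*_{j+1}|\,|z_j^*-z_j|\ge c_*^2\Delta$ to $(\eta(z^*)-\eta(z))\cdot\xi$.

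On the ball $\{|\zeta|\le c_*/2\}$, the Lipschitz constant of $\xi$ is at most $Cl4^{-l}$, with $C$ independent of $l$ and $d$. Since $\xi(0)=0$, the remaining indices contribute in absolute value at most
$$Cl4^{-l}\big(\|q^*\|\Delta+\|q^*-q(z)\|\,\|z\|\big)\le Cl4^{-l}\Delta,$$
by (9). Fix $l$ so that this is at most $c_*^2\Delta/2$, and set $d_0:=1+2l+4K_1$.

For $d\ge d_0$, we have $\xi\in\mathcal P_d$. Its coefficients are bounded by a constant, because $|z_j^*|$ and all $|z_j^*-a|$ are at least $c_*$. Thus $|\eta(z^*)-\eta(z)|\ge c\Delta$, which proves (14).

Let $\overline W(P):=\int V^{f_0+P}_{1,\infty}(x)\,d\mu(x)$. By (13), the integrands are uniformly semiconcave in $P$ on $2\Theta$, so $\overline W$ is semiconcave. Integrating the bounds of Theorem 1 and Proposition 3 gives, for $P\in\Theta$ and small $\delta$,
$$\int\mathcal R^P_{\gamma,N}(x,\varepsilon)\,d\mu(x)\le\Gamma_s\overline W(P)+C\delta^2,$$
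where $s$ is a fixed multiple of $\delta$. Lemma 3 and the bound $\mathcal R^P_{\gamma,N}\le C\delta$ give both claims. ∎

### Proof of Corollary 1

In case (a), $H=Da(x)^{-1}G$ does not depend on $u$, so the twist condition holds.

In case (b), all constants below are independent of $T\le1$. Let $\phi_s(x,u)$ be the flow under a constant input, so that $f_0=\phi_T$. The variational equations give, uniformly on $\mathbb R^n\times\mathbb U$ and for $0\le s\le T$,
$$X_s:=\partial_x\phi_s=I+O(s),\qquad\partial_u\phi_s=O(s),\qquad D^2\phi_s=O(s).$$
The matrix $X_s$ is invertible, and variation of constants gives $H=\int_0^TX_s^{-1}G(\phi_s)\,ds$. Hence $\partial_uH=O(T^2)$.

Choose $F$ such that $Da(0)+G(0)F$ is Hurwitz. With $M$ as in the proof of Proposition 1,
$$M(0)=I+T(Da(0)+G(0)F)+O(T^2),\qquad\|M(\zeta)-M(0)\|\le CT|\zeta|.$$
In a Lyapunov norm, there is therefore $\lambda>0$ such that, for small $T$,
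$$\|M(\zeta)\|_*\le1-2\lambda T+CT|\zeta|\le\exp(-\lambda T+CT|\zeta|^2).$$
In particular, SA2 holds.

An optimal trajectory $z$ from $x\in\Omega$ satisfies $T\|z\|^2\le\hat c+1$. Solving (8) backward gives
$$|q_0(z)|\le C\sum_ke^{-\lambda Tk}|z_k|\le CT^{-1/2}\|z\|\le C/T.$$
By (11), $\nabla V(x)=q_0(z)$ wherever $V$ is differentiable. Since also $|x|\le\|z\|$, we get $\Lambda\le C/T$. Thus $\Lambda\sup_{\mathcal Z}\|\partial_uH\|\le CT\le1$ for small $T$, which is the twist condition. ∎
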